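\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\sm}{\setminus}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Induced paths and cycles in theta-free graphs:\\ any number of terminals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A hole is an induced cycle on at least four vertices, and a theta is a subdivision of $K_{2,3}$. The \textsc{Induced Disjoint Paths} problem asks for $k$ paths with prescribed ends and with no edges between them. When $k$ is part of the input, the problem is NP-complete for line graphs, and hence for graphs with no induced theta. We prove that it is solvable in polynomial time, with an exponent independent of $k$, for theta-free graphs that do not contain the line graph of a subdivision of a fixed wall. In particular, it is polynomial for even-hole-free graphs. The same holds for finding a heaviest induced path or hole through any given set of vertices. It follows that for theta-free graphs excluding a graph $H$ as an induced minor, the problem is polynomial if $H$ is planar and NP-complete otherwise.
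\end{abstract}

\section{Introduction}

Graphs are finite and have no loops or parallel edges. To \emph{contain} a graph means to have an induced subgraph isomorphic to it. A \emph{hole} is an induced cycle on at least four vertices. A \emph{theta} is a subdivision of $K_{2,3}$, and a \emph{prism} is the line graph of a theta. A \emph{wheel} is a hole together with a vertex that has three or more neighbors on it. We study the following problem.

\medskip
\noindent\textsc{Induced Disjoint Paths}\\
{\bf Instance:} A graph $G$ and pairs $(s_1,t_1),\dots,(s_k,t_k)$ of vertices, all distinct, called the \emph{terminals}.\\
{\bf Question:} Is there a set $X\subseteq V(G)$ such that $G[X]$ has exactly $k$ components, the $i$th of which is a path with ends $s_i$ and $t_i$?
\medskip

Such a set $X$ is a \emph{linkage}. Bienstock~\cite{bienstock} showed that the problem is NP-complete already for $k=2$. For fixed $k$ it is polynomial for claw-free graphs~\cite{fiala}, where it is even fixed-parameter tractable~\cite{claw}. Radovanovi\'c, Trotignon and Vu\v skovi\'c~\cite{rtv} solved it in time $\mathcal O(n^{2k+6})$ for (theta, wheel)-free graphs. They also proved, by means of line graphs, that it is NP-complete for this class when $k$ is part of the input. Martins and Trotignon~\cite{martins} list induced linkages among the open problems on theta-free graphs.

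Algorithms that are polynomial for unbounded $k$ are known for chordal graphs~\cite{belmonte}, AT-free graphs~\cite{atfree} and graphs of bounded mim-width~\cite{jaffke}. A natural next class is that of even-hole-free graphs. It includes the chordal graphs, and it excludes thetas and prisms, as both contain even holes. Chudnovsky, Gartland, Hajebi, Lokshtanov and Spirkl~\cite{ti4} proved that even-hole-free graphs have polylogarithmic tree-independence number. They deduced quasi-polynomial algorithms for several problems, including finding a heaviest induced path, and asked for polynomial ones. The layered wheels of Sintiari and Trotignon~\cite{layered} show that the tree-independence number of the class is unbounded, so another method is needed. Hoang~\cite{hoang} recently gave a polynomial algorithm for the unweighted stable set problem, based on a parity argument specific to that problem. We know of no published polynomial algorithm for even two induced disjoint paths in this class.

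Here we show that, in theta-free graphs, many terminals cause no difficulty unless the line graph of a large subdivided wall is present. For $r\geq 2$, the \emph{$r$-wall} is the hexagonal grid with $r$ rows of $r$ hexagons. Let $\mathcal C_r$ be the class of graphs that contain no theta and no line graph of a subdivision of the $r$-wall. Every such line graph contains a prism. So $\mathcal C_2$ includes all (theta, prism)-free graphs, and hence all even-hole-free graphs.

\begin{theorem}\label{t:main}
For every fixed $r$, \textsc{Induced Disjoint Paths}, with $k$ part of the input, is solvable in polynomial time on $\mathcal C_r$. In particular, this holds for even-hole-free graphs.
\end{theorem}

The algorithm allows weights on the vertices, and it can force the linkage through any given set of vertices. It therefore also solves $k$-\textsc{in-a-Path} and $k$-\textsc{in-a-Cycle} for unbounded $k$, and it answers the question of~\cite{ti4} on heaviest induced paths. We also obtain a dichotomy. An \emph{induced minor} of a graph is obtained by deleting vertices and contracting edges.

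\begin{theorem}\label{t:dich}
Let $H$ be a fixed graph. On theta-free graphs that do not have $H$ as an induced minor, \textsc{Induced Disjoint Paths} is solvable in polynomial time if $H$ is planar, and is $\mathrm{NP}$-complete otherwise.
\end{theorem}

\subsection*{Outline of the paper}

In Section~\ref{s:dec} we obtain cutsets in theta-free graphs from the three-in-a-tree theorem of Chudnovsky and Seymour~\cite{cs}. That theorem was combined with the exclusion of line graphs of walls in~\cite{ti5}, for graphs with no long claw.

Section~\ref{s:esc} is the core of the proof. We describe a pursuit game, in the spirit of~\cite{st}, and show that on $\mathcal C_r$ a bounded number of cutsets suffices to catch the robber. The strategy grows four sets at once, each as in the path argument of Gy\'arf\'as~\cite{gyarfas}. It may give territory back to the robber.

In Section~\ref{s:cut} we build a family of polynomially many cutsets. For every linkage, the game can be won with members of this family that each meet the linkage in a bounded number of vertices. In Section~\ref{s:alg} we turn this into an algorithm. Its exchange argument comes from the container method of~\cite{containers,carvers}, and we observe that it does not need a monotone strategy.

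In Section~\ref{s:hard} we prove Theorem~\ref{t:dich}, and we show that the exponent in Theorem~\ref{t:main} must depend on $r$ unless $\mathrm{FPT}=\mathrm W[1]$.

\subsection*{Terminology and notation}

We write $n=|V(G)|$. For $S\subseteq V(G)$, $N(S)$ is the set of vertices outside $S$ with a neighbor in $S$, and $N[S]=S\cup N(S)$. The size of a largest stable subset of $S$ is $\alpha(S)$. Without a subscript, these refer to $G$. A set is \emph{connected} if it is nonempty and induces a connected graph, and components are viewed as vertex sets. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them. Otherwise they \emph{touch}. For a family $\mathcal F$ of sets, $\bigcup\mathcal F$ is the union of its members. A \emph{linear forest} is a graph whose components are paths.

By the grid theorem~\cite{rs}, there is $\tau=\tau(r)$ such that every graph with no subdivision of the $r$-wall as a subgraph has a tree decomposition with bags of size at most $\tau$. Until the end of Section~\ref{s:alg}, $r$ is fixed and $\kappa=\max\{2^{12},2\tau+12\}$. A set $Q$ is \emph{thin} if $\alpha(Q)\leq\kappa$.

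\section{Decomposition of theta-free graphs}\label{s:dec}

Throughout this section, $G$ is theta-free.

\begin{lemma}\label{l:theta}
If $u,v$ are distinct and nonadjacent, then $G\sm\{u,v\}$ has no three pairwise anticomplete connected sets that each contain a neighbor of $u$ and a neighbor of $v$. In particular, $\alpha(N(u)\cap N(v))\leq 2$. Also, $N(A)\cap N(B)\cap N(C)$ is a clique whenever $A,B,C$ are pairwise anticomplete connected sets.
\end{lemma}

\begin{proof}
Shortest paths from $u$ to $v$ through the three sets would form a theta.
\end{proof}

The next proof uses linear programming duality, in the spirit of Alon's work on $d$-intervals~\cite{alon}.

\begin{lemma}\label{l:small}
Let $\mathcal S$ be a family of nonempty, pairwise touching sets of at most four vertices. Then some thin set meets all members of $\mathcal S$.
\end{lemma}

\begin{proof}
Suppose not. Draw $S\in\mathcal S$ from an arbitrary probability distribution, and let $\mu(U)$ be the expectation of $|S\cap U|$. So $\mu(V(G))\leq4$. Each $S'\in\mathcal S$ satisfies $\mu(N[S'])\geq1$, and hence meets $\{v:\mu(N[v])\geq1/4\}$. This set is therefore not thin, and it contains a stable set $\{v_1,\dots,v_{32}\}$. By inclusion--exclusion,
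\[
\sum_{i<j}\mu(N[v_i]\cap N[v_j])\geq 32/4-4=4 .
\]
There are fewer than $512$ terms, so some $U=N(v_i)\cap N(v_j)$ has $\mu(U)\geq 2^{-7}$. Then $\alpha(U)\leq2$, and $U$ meets $S$ with probability at least $2^{-9}$.

By the minimax theorem, there is a random set $U$ that always has $\alpha(U)\leq 2$ and meets each fixed member of $\mathcal S$ with probability at least $2^{-9}$. Let $Q$ consist of the vertices that lie in $U$ with probability at least $2^{-11}$. Then $Q$ meets every member of $\mathcal S$. For a stable set $I\subseteq Q$, the expectation of $|I\cap U|$ lies between $2^{-11}|I|$ and $2$. So $Q$ is thin, a contradiction.
\end{proof}

\subsection*{Strip decompositions}

Let $H$ be a graph and $\Omega$ a set of its vertices, called \emph{roots}. An \emph{extended strip decomposition} of $(H,\Omega)$ consists of a graph $J$ with no isolated vertex, a partition of $V(H)$ into possibly empty sets $\eta(\sigma)$ indexed by the vertices, edges and triangles of $J$, and a set $\eta(e,u)\subseteq\eta(e)$ for each edge $e$ and each vertex $u$ of $e$. They must satisfy the following.
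\begin{itemize}
\item If $e,f$ are distinct edges at $u$, then $\eta(e,u)$ is complete to $\eta(f,u)$.
\item Every other edge of $H$ between two parts either joins some $\eta(u)$ to some $\eta(e,u)$, or joins some $\eta(uvw)$ to $\eta(uv,u)\cap\eta(uv,v)$, where $uv$ is an edge of the triangle $uvw$.
\item For every root $x$, some vertex $u$ of degree one in $J$, with edge $e$, has $\eta(e,u)=\{x\}$. We call $u$ a \emph{leaf of $x$}.
\item For every edge $e=uv$, the set $\eta(e)$ contains a \emph{rung}. This is an induced path, possibly of length zero, that meets $\eta(e,u)$ exactly in its first vertex and $\eta(e,v)$ exactly in its last vertex.
\end{itemize}
The sets $\eta(e)$ are the \emph{strips}, the other parts are the \emph{atoms}, and the sets $\eta(e,u)$ are the \emph{ends at $u$}.

\begin{theorem}[\cite{cs}]\label{t:cs}
If $H$ is connected, $|\Omega|\geq2$, and no induced tree of $H$ contains three roots, then $(H,\Omega)$ has an extended strip decomposition.
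\end{theorem}

The condition on rungs is often omitted, but it costs nothing. A strip with no rung can be split into at most two pendant strips, after the atom of each triangle through its edge is moved to the third vertex. With our definition, the first two hypotheses can also be dropped. Indeed, we may treat components separately, and a component with at most one root is a single strip whose two ends consist of the same vertex.

\subsection*{Decomposing with respect to connected sets}

Let $\mathcal T$ be a family of pairwise anticomplete connected sets of $G$. A vertex $w\notin\bigcup\mathcal T$ is a \emph{junction} of $\mathcal T$ if $G\sm w$ has three pairwise anticomplete connected sets that each contain a neighbor of $w$ and include a member of $\mathcal T$. For the rest of this section, assume that $\mathcal T$ has no junction.

Define $H$ from $G\sm\bigcup\mathcal T$ as follows. For every $T\in\mathcal T$, turn $N(T)$ into a clique, and add a root $x_T$ whose neighborhood is $N(T)$. The set $\Omega$ of roots is stable. A vertex of $H$ outside $N_H[\Omega]$ has the same neighbors in $G$ as in $H$.

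\begin{lemma}
No induced tree of $H$ contains three roots.
\end{lemma}

\begin{proof}
Take a minimal such tree. The neighborhood of a root is a clique, so roots are leaves. Thus the tree is a subdivided claw whose center $w$ is not a root. Let $S_1,S_2,S_3$ be the components left when $w$ is deleted from it. Each clique $N_H[x_T]$ meets at most one $S_i$. Let $B_i$ be the union of $S_i\sm\Omega$ and all $T\in\mathcal T$ such that $N_H[x_T]$ meets $S_i$. The sets $B_i$ are pairwise anticomplete in $G$, and each includes a member of $\mathcal T$. Every edge of the tree is an edge of $G$ or lies in some $N_H[x_T]$. So each $B_i$ is connected in $G$ and contains a neighbor of $w$. Hence $w$ is a junction, a contradiction.
\end{proof}

Fix an extended strip decomposition of $(H,\Omega)$. For $u\in V(J)$, let $E_u$ be the union of the ends at $u$. It contains at most one root. Indeed, roots in different ends would be adjacent, and two roots in one end $\eta(e,u)$ would have the two vertices of $e$ as leaves, forcing $|\eta(e,u)|=1$. If $E_u$ contains a root $x$, put $M_u=N_H[x]$, and otherwise put $M_u=\emptyset$. For an edge $uv$ of $J$, let
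\[
F(uv)=\eta(uv)\cup\eta(u)\cup\eta(v)\cup\textstyle\bigcup_w\eta(uvw).
\]
Part (iv) below is essentially an observation of Majewski et al.~\cite{majewski}.

\begin{lemma}\label{l:basic}
The following hold.
\begin{enumerate}
\item[(i)] If a path of $H$ joins vertices $p,q$ of different strips and its interior meets no strip, then $p$ and $q$ lie in different ends at one vertex of $J$.
\item[(ii)] $N_H(F(uv))\subseteq E_u\cup E_v$. If $x$ is a root and $N_H[x]$ meets $F(uv)$, then $x\in E_u\cup E_v$.
\item[(iii)] At each $u\in V(J)$ there is an edge $e$ such that $K_u=E_u\sm(\eta(e,u)\cup M_u)$ satisfies $\alpha(K_u)\leq2$ in $G$.
\item[(iv)] If $B_1,B_2$ are anticomplete connected sets of $H$ that each contain a root, then no $E_u$ meets both.
\end{enumerate}
\end{lemma}

\begin{proof}
Distinct atoms are anticomplete, so the interior of the path in (i) is empty or lies in one atom. Now (i) and the first claim of (ii) follow from the definition. A root in $F(uv)$ has $u$ or $v$ as a leaf, which gives the second claim of (ii).

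For (iii), let $p\in\eta(uv,u)\sm M_u$ and $q\in\eta(uv',u)\sm M_u$, where $v\neq v'$. If $pq\notin E(G)$, then $p$ and $q$ are both adjacent to a root $x\notin E_u$. By (ii), $x\in E_v\cap E_{v'}$, so $x\in\eta(vv')$. This is impossible, since $vv'$ lies in a triangle. So the sets $\eta(e,u)\sm M_u$ are pairwise complete in $G$. By Lemma~\ref{l:theta}, at most one of them contains a stable set of size three, and (iii) follows.

For (iv), suppose that $E_u$ meets both sets. Then they meet the same end $\eta(e,u)$, where $e=uv$, and they meet no other end at $u$. This end has at least two vertices, so $u$ is not a leaf of a root. Let $x_i$ be a root in $B_i$. If $x_i\in\eta(e)$, then $v$ has degree one and $\eta(e,v)=\{x_i\}$. Otherwise $B_i$ meets another strip, and by (i) it meets both $\eta(e,v)$ and another end at $v$. So $x_1=x_2$ if $v$ has degree one, and $B_1$ touches $B_2$ if not. Both are contradictions.
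\end{proof}

Fix an edge as in (iii) at each $u$, and call it \emph{free at $u$}. Put $L_u=K_u\cup M_u$ and $L=\bigcup_uL_u$. Then $N_H[\Omega]\subseteq L$, and $L_u$ includes every end at $u$ except possibly that of the free edge. By (ii),
\begin{equation}\label{e:L}
F(uv)\cap L\subseteq L_u\cup L_v .
\end{equation}

\begin{lemma}\label{l:comp}
For every component $C$ of $H\sm L$, there are an edge $uv$ and a clique $\{u,v,w\}$ of $J$, possibly with $w=u$, such that $C\subseteq F(uv)$ and $N(C)\subseteq L_u\cup L_v\cup K_w$.
\end{lemma}

\begin{proof}
Note that $N(C)\subseteq L$.

\smallskip\noindent{\bf Case 1.} $C$ meets a strip $\eta(uv)$.

Of two vertices in different ends at a vertex $z$, at least one lies in $L_z$. So by Lemma~\ref{l:basic}(i), $C$ meets no other strip, and all its neighbors in other strips lie in $L_u\cup L_v$. Hence $C\subseteq F(uv)$, and its remaining neighbors are covered by~\eqref{e:L}.

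\smallskip\noindent{\bf Case 2.} $C\subseteq\eta(u)$.

Let $uv$ be free at $u$. Then $N(C)\subseteq L_u\cup F(uv)$, and~\eqref{e:L} applies.

\smallskip\noindent{\bf Case 3.} $C\subseteq\eta(uvw)$.

By~\eqref{e:L}, $N(C)\subseteq L_u\cup L_v\cup L_w$. If one of $M_u,M_v,M_w$ is empty, we are done by symmetry. Otherwise $E_u$ and $E_v$ contain roots, and these lie in strips of pendant edges. So $M_u$ includes $\eta(uw,u)$ and $M_v$ includes $\eta(vw,v)$. Hence $N(C)\subseteq L_u\cup L_v\cup F(uv)$, and~\eqref{e:L} applies.
\end{proof}

Only the next two consequences of the decomposition are used later.

\begin{lemma}\label{l:vertex}
Let $b\in V(G)\sm N[\bigcup\mathcal T]$. There are a set $Q\not\ni b$ with $\alpha(Q)\leq8$, and a union $Y$ of at most four members of $\mathcal T$, such that the component of $G\sm(Q\cup N[Y])$ containing $b$ is anticomplete to $\bigcup\mathcal T$.
\end{lemma}

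\begin{proof}
If $b\notin L$, apply Lemma~\ref{l:comp}. Otherwise $b$ lies in a strip $\eta(uv)$. Let $\mathcal E$ consist of $uv$ and the free edges at $u$ and $v$. Let $S$ be the set of vertices of these edges, so $|S|\leq4$. Let $R$ be the component containing $b$ after all vertices of $\bigcup_{z\in S}L_z$ other than $b$ are deleted from $H$.

Suppose that $R$ meets the strip of an edge outside $\mathcal E$. By Lemma~\ref{l:basic}(i), it contains vertices $p\in\eta(f,z)$ and $q\in\eta(g,z)$ with $f\in\mathcal E$ and $g\notin\mathcal E$. As $z\in S$ and $q\neq b$, the edge $g$ is free at $z$. So $p\in L_z$, which forces $p=b$. But then $z\in\{u,v\}$ and $g\in\mathcal E$, a contradiction.

Hence $R\subseteq\bigcup_{f\in\mathcal E}F(f)$, and $R$ avoids $N_H[\Omega]$ by Lemma~\ref{l:basic}(ii). Take $Q=\bigcup_{z\in S}K_z\sm\{b\}$, and let $Y$ be the union of the sets $T$ with $x_T\in\bigcup_{z\in S}E_z$.
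\end{proof}

\begin{lemma}\label{l:tree}
Suppose that $G\in\mathcal C_r$ and $\mathcal T=\{T_1,T_2,T_3\}$. Let $B_i\supseteq T_i$, for $i=1,2,3$, be pairwise anticomplete connected sets. Then $G_0=G\sm N[\bigcup\mathcal T]$ has a rooted tree decomposition in which every bag is thin, except at some non-root leaves, called \emph{special}. For each special leaf, the set $C$ of vertices that occur only in its bag satisfies
\[
C\cap N[B_i]=\emptyset\qquad\text{and}\qquad N(C)\subseteq Q\cup\textstyle\bigcup_{j\neq i}N[T_j]
\]
for some $i$ and some set $Q$ that is disjoint from $C$ and has $\alpha(Q)\leq6$.
\end{lemma}

\begin{proof}
Let $J'$ arise from $J$ by deleting both vertices of each edge whose strip contains a root. By Lemma~\ref{l:basic}(ii), the strips of $J'$ avoid $N_H[\Omega]$. Choosing one rung for each edge of a subgraph of $J'$ therefore gives, in $G$, an induced line graph of a subdivision of that subgraph. So $J'$ has no subdivided $r$-wall, and $J$ has a tree decomposition with bags of size at most $\tau+6$. Root it anywhere, and replace each bag $S$ by the thin set $V(G_0)\cap\bigcup_{u\in S}K_u$.

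This is a tree decomposition of the graph induced by $V(G_0)\cap L$. Indeed, a vertex of $\eta(uv)$ can lie in $K_z$ only for $z\in\{u,v\}$, so its bags form a subtree, and edges within one strip are covered. For an edge between different ends at $u$, one of its vertices is in $K_u$, and the other is in some $K_z$ with $z$ equal or adjacent to $u$.

Now let $C$ be a component of $H\sm L$, and take $u,v,w$ from Lemma~\ref{l:comp}. Attach a special leaf with bag $N_{G_0}[C]$ to a node whose original bag contains $u,v,w$. Doing so for every $C$ gives a tree decomposition of $G_0$. The sets $B_i'=(B_i\sm T_i)\cup\{x_{T_i}\}$ are connected and pairwise anticomplete in $H$. By Lemma~\ref{l:basic}(iv), some $B_i'$ avoids $E_u\cup E_v$. By Lemma~\ref{l:basic}(ii), it is anticomplete to $F(uv)$, and hence to $C$. Since $x_{T_i}\notin E_u\cup E_v$, we may take $Q=K_u\cup K_v\cup K_w$.
\end{proof}

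\section{A pursuit game}\label{s:esc}

Let $\mathcal Z$ be a family of subsets of $V(G)$, called \emph{barriers}, that includes all thin sets. Let $\mathcal R$ be a family of connected sets, called \emph{refuges}, such that every connected superset of a refuge is a refuge. A \emph{position of order $m$} is a refuge that is a component of $G\sm\bigcup\mathcal G$ for some family $\mathcal G$ of at most $m$ barriers. A barrier $Z$ \emph{cuts off} a vertex $s$ from a set $R$ if every path from $R$ to $N[s]$ meets $Z$.

The pair $(\mathcal Z,\mathcal R)$ is an \emph{escape} if there is a position of order $0$, and every position $R$ of order less than $200$ satisfies the following.
\begin{itemize}
\item[(E1)] For every thin set $Q$, some component of $R\sm Q$ is a refuge.
\item[(E2)] For all distinct nonadjacent $s,s'\in V(G)$, there are a barrier $Z$ and a component $R'$ of $R\sm Z$ such that $R'$ is a refuge and $Z$ cuts off $s$ or $s'$ from $R'$.
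\end{itemize}
In both cases the new refuge is a position whose order is larger by one. Informally, the refuges are the territories from which a robber evades capture forever.

\begin{theorem}\label{t:escape}
No graph in $\mathcal C_r$ has an escape.
\end{theorem}

For the rest of the section, suppose that $G\in\mathcal C_r$ has an escape. Let $R\subseteq D\subseteq V(G)$ and $S\subseteq V(G)$. A family $\mathcal G$ of barriers \emph{guards $R$ against $S$ in $D$} if $\bigcup\mathcal G$ avoids $R$ and meets every path from $R$ to $S$ whose vertices, except possibly the last, lie in $D$. This property is preserved when $R$ and $D$ are replaced by subsets.

\begin{lemma}\label{l:three}
Let $A_1,A_2,A_3,D$ be pairwise anticomplete connected sets, and let $R\subseteq D$ be a position of order $m\leq180$. Then there are a position $R'\subseteq R$ of order $m+17$, an index $i$, and a family of at most $17$ barriers that guards $R'$ against $N[A_i]$ in $D$.
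\end{lemma}

\begin{proof}
A \emph{tripod} consists of a vertex $a$ and pairwise anticomplete connected sets $B_i\supseteq A_i$ of $G\sm a$, such that for each $i\in\{1,2,3\}$ one of the following holds:
\begin{itemize}
\item $B_i=A_i$ and $a$ has a neighbor in $A_i$; we then put $T_i=A_i$;
\item $a$ has a unique neighbor $x_i$ in $B_i$, and $x_i\notin A_i$; we then put $T_i=\{x_i\}$.
\end{itemize}
Its \emph{core} consists of $a$ and those $x_i$ that are defined. Cores avoid $A_1\cup A_2\cup A_3$. If $\{A_1,A_2,A_3\}$ has a junction in some induced subgraph, then shortest paths from the junction to the sets $A_i$, taken through the three connected sets, give a tripod in that subgraph.

We first define a family $\mathcal G$ of at most $16$ barriers, a position $R_1\subseteq R$ of order $m+16$ that avoids them, an induced subgraph $G'$, and sets $T_i\subseteq B_i\subseteq V(G')$.

\smallskip\noindent{\bf Case 1.} Every two cores touch.

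By Lemma~\ref{l:small}, some thin set $Q_0$ meets all cores, and we may assume that it avoids $A_1\cup A_2\cup A_3$. Put $\mathcal G=\{Q_0\}$ and obtain $R_1$ from (E1). Let $G'=G\sm Q_0$ and $T_i=B_i=A_i$. Then $\{T_1,T_2,T_3\}$ has no junction in $G'$.

\smallskip\noindent{\bf Case 2.} Two cores $S,S'$ are anticomplete.

Apply (E2) successively to the at most $16$ pairs in $S\times S'$. Let $\mathcal G$ be the family of barriers used, and let $R_1$ be the final position. If some vertex of $S$ has not been cut off, then all vertices of $S'$ have. So we may assume that every path from $R_1$ to $N[S]$ meets $\bigcup\mathcal G$. Take $a,B_i,T_i$ from a tripod with core $S$, and let $G'=G\sm(N[a]\sm(T_1\cup T_2\cup T_3))$. A junction of $\{T_1,T_2,T_3\}$ in $G'$ would be nonadjacent to $a$, while $a$ has a neighbor in every $T_i$. By Lemma~\ref{l:theta}, there is no such junction.

\smallskip
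In both cases the following holds:
\begin{equation}\label{e:path}
\parbox{0.82\textwidth}{a path that starts in $R_1$ and avoids $\bigcup\mathcal G$ lies in $G'$, and it avoids $N[T_j]$ for every $j$ with $T_j\neq A_j$.}
\end{equation}
In particular, $R_1\subseteq V(G')\sm N[T_1\cup T_2\cup T_3]$. Apply Lemma~\ref{l:tree} to $G'$, and write $\beta_p$ for the bag of a node $p$. Call a non-special node $p$ \emph{good} if some component of $R_1\sm\beta_p$ is a refuge whose vertices occur only in bags strictly below $p$. By (E1), the root is good.

Choose a deepest good node $p$, and let $R'$ be such a component. It is a position of order $m+17$. As it is connected, its vertices occur only in the subtree of one child $q$ of $p$. If $q$ is not special, then (E1) gives a refuge in $R'\sm\beta_q$. The component of $R_1\sm\beta_q$ that includes this refuge shows that $q$ is good, a contradiction. So $q$ is special, and $R'\subseteq C$, where $C,i,Q$ are as in Lemma~\ref{l:tree}. Put
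\[
Q'=Q\cup\textstyle\bigcup_{j\neq i}\bigl(N(D)\cap N(A_i)\cap N(A_j)\bigr).
\]
This set avoids $R'$, and $\alpha(Q')\leq8$ by Lemma~\ref{l:theta}.

We claim that $\mathcal G\cup\{Q'\}$ is the required family. Consider a path from $R'$ to $N[A_i]$ that avoids $\bigcup\mathcal G\cup Q$ and has all its vertices but the last in $D$. By~\eqref{e:path}, it lies in $G'$. It must leave $C$, so it meets $N[T_j]$ for some $j\neq i$. By~\eqref{e:path} again, $T_j=A_j$. Since $D$ avoids $N[A_j]$, only the last vertex can lie in $N[A_j]$. That vertex is then in $N(D)\cap N(A_i)\cap N(A_j)\subseteq Q'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:escape}]
We use two kinds of \emph{ports}. A \emph{solid port} is a connected set $A$, and its \emph{zone} is $N[A]$. A \emph{clique port} is a possibly empty clique, and its zone is the clique itself. A \emph{state} consists of:
\begin{itemize}
\item at most four ports, the solid ones being pairwise anticomplete;
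\item a component $D$ of the graph obtained from $G$ by deleting all their zones;
\item a refuge $R\subseteq D$;
\item for each port, a family of at most $35$ barriers, its \emph{guard}, that guards $R$ against its zone in $D$.
\end{itemize}
A position of order $0$ gives a state with no ports. Choose a state with $|D|$ minimum and, subject to that, with as few ports as possible.

Let $U$ be the union of all barriers in the guards. Replace $R$ by the component of $D\sm U$ that includes it. The guards remain valid, because each new vertex of $R$ is reached from the old $R$ within $D\sm U$. Every neighbor of $R$ lies in $D$ or in a zone, and in both cases it lies in $U$. So $R$ is now a position of order $140$.

Suppose that there are at most three ports. By (E1), $R$ is not a clique. Apply (E2) to two nonadjacent vertices of $R$. We get a barrier $Z$ that cuts off one of them, say $s$, from a refuge $R'\subseteq R\sm Z$. Add the solid port $\{s\}$ with guard $\{Z\}$. Replace $R$ by $R'$, and replace $D$ by the component of $D\sm N[s]$ that includes $R'$. This is a state with a smaller $D$, a contradiction.

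So there are four ports. Among any three of them, one can be given a guard of size at most $17$, at the cost of shrinking the position and raising its order by $17$. Indeed, a clique port is a barrier and guards against itself, and three solid ports are handled by Lemma~\ref{l:three}. Apply this to any three ports, and then to the three ports other than the one selected. We obtain a position $R'\subseteq R$ of order $174$ and two ports $O_1,O_2$ with guards $\mathcal G_1,\mathcal G_2$ of size at most $17$. Let $P$ be the set of vertices of $N(D)$ outside the zones of the other two ports.

\smallskip\noindent{\bf Case 1.} $P$ is a clique.

Replace $O_1$ and $O_2$ by the clique port $P$, with guard $\{P\}$. The set $D$ is still a component after the zones are deleted. This is a state with the same $D$ and fewer ports, a contradiction.

\smallskip\noindent{\bf Case 2.} $P$ contains two nonadjacent vertices.

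By (E2), some barrier $Z$ cuts off one of them, say $s$, from a refuge $R''\subseteq R'\sm Z$. Let $\mathcal O$ be the set of ports whose zones contain $s$. Then $\emptyset\neq\mathcal O\subseteq\{O_1,O_2\}$. Let $A$ be the union of $\{s\}$ and the solid ports in $\mathcal O$. It is connected, and it is anticomplete to every solid port outside $\mathcal O$. A clique that contains $s$ lies in $N[s]$. So $N[A]$ is exactly the union of $N[s]$ and the zones of the ports in $\mathcal O$.

Replace the ports in $\mathcal O$ by the solid port $A$, with guard $\mathcal G_1\cup\mathcal G_2\cup\{Z\}$ of size at most $35$. Replace $R$ by $R''$, and replace $D$ by the component of $D\sm N[s]$ that includes $R''$. Since $s$ has a neighbor in $D$, this is a state with a smaller $D$, a contradiction.
\end{proof}

\section{A polynomial family of cutsets}\label{s:cut}

We apply Theorem~\ref{t:escape} twice. The first application lets us cover thin sets. Put $d=200\kappa$.

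\begin{lemma}\label{l:deg}
Every nonempty graph $G\in\mathcal C_r$ has a vertex $v$ with $\alpha(N(v))\leq d$.
\end{lemma}

\begin{proof}
Suppose not. Take as barriers the thin sets and the sets $N[y]$ for $y\in V(G)$. Take as refuges all connected sets. Let $R$ be a position of order at most $199$, and let $b\in R$. Every barrier $Z$ that avoids $b$ has $\alpha(Z\cap N(b))\leq\kappa$, by definition or by Lemma~\ref{l:theta}. So $\alpha(R)>d-199\kappa=\kappa$, which gives (E1). If $s,s'$ are distinct and nonadjacent, then $R\not\subseteq N[s]\cap N[s']$ by Lemma~\ref{l:theta}. So (E2) holds with $Z=N[s]$ or $Z=N[s']$. This contradicts Theorem~\ref{t:escape}.
\end{proof}

Let $G\in\mathcal C_r$. By Lemma~\ref{l:deg}, we can order its vertices as $v_1,\dots,v_n$ in polynomial time so that every set $U_i=N[v_i]\cap\{v_i,\dots,v_n\}$ has $\alpha(U_i)\leq d$. Every set $Q$ is covered by at most $\alpha(Q)$ of the sets $U_i$. To see this, repeatedly pick the first uncovered vertex $v_i$ of $Q$ and use $U_i$. The picked vertices form a stable set.

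Let $\mathcal F$ consist of the sets $U_i$ and all sets $N(R)$ obtained as follows. Choose distinct nonadjacent vertices $a,b$, a set $Y$ of at most $8$ vertices outside $N[b]$, and a union $U$ of at most $16$ sets $U_i$. Then $R$ is the component containing $b$ of
\[
G\sm\bigl(N[a]\cup N[Y]\cup(U\sm\{b\})\bigr).
\]
Let $\mathcal M$ be the family of all unions of at most $d$ members of $\mathcal F$, including the empty union. Both families can be listed in polynomial time.

For the rest of the section, $X$ is any set that induces a linear forest. Note that $|X\cap Q|\leq2\alpha(Q)$ for every set $Q$.

\begin{lemma}\label{l:pair}
For all distinct nonadjacent $a,b$, some $Z\in\mathcal F$ satisfies $|Z\cap X|\leq32d+28$ and is such that no component of $G\sm Z$ meets both $N[a]$ and $N[b]$.
\end{lemma}

\begin{proof}
Partition $(X\cap N(a))\sm N(b)$ into stable sets $X_1,X_2$. For $j=1,2$, let $G_j=G\sm(N[a]\sm X_j)$. The family of singletons of $X_j$ has no junction in $G_j$, since a junction and $a$ would violate Lemma~\ref{l:theta}. Lemma~\ref{l:vertex}, applied to $G_j$ and $b$, gives sets $Q_j$ and $Y_j\subseteq X_j$. Put $Y=Y_1\cup Y_2$, and cover $Q_1\cup Q_2$ by a union $U$ of at most $16$ sets $U_i$. Let $R$ be as in the definition of $\mathcal F$, and put $Z=N(R)$.

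The set $R$ is a component of $G\sm Z$ that avoids $N[a]$, and all other components avoid $N[b]$. Also, $R$ lies in the component of $G_j\sm(Q_j\cup N[Y_j])$ containing $b$, so it is anticomplete to $X_j$. Hence every vertex of $Z\cap X$ lies in $N(a)\cap N(b)$, in $N[Y]$, or in $U$. These three sets contain at most $4$, $24$ and $32d$ vertices of $X$ respectively, where the second bound uses $Y\subseteq X$.
\end{proof}

Put $c=d(32d+28)$. Call $A\in\mathcal M$ \emph{light} if $|A\cap X|\leq c$. The \emph{rank} of a set $S\subseteq V(G)$ is a positive integer or infinity, defined inductively. No set has rank $0$, and $S$ has rank at most $j+1$ if there is a light $A$ such that every component of $G\sm A$ that meets $S$ has rank at most $j$. These components need not be subsets of $S$. Passing to a subset does not increase the rank.

\begin{theorem}\label{t:rank}
For every set $X$ that induces a linear forest, $V(G)$ has finite rank.
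\end{theorem}

\begin{proof}
Suppose not. Take as barriers the thin sets and the sets $Z\in\mathcal F$ with $|Z\cap X|\leq32d+28$. Take as refuges the connected sets of infinite rank. The empty set is light, so some component of $G$ is a refuge.

Let $R$ be a position defined by at most $199$ barriers, and let $Z$ be any barrier. Each barrier is covered by at most $\kappa$ members of $\mathcal F$ that each have at most $32d+28$ vertices in $X$. So some light $A$ includes $Z$ and the barriers that define $R$. As $R$ has infinite rank, so does some component of $G\sm A$ that meets $R$. This component lies inside a component of $R\sm Z$, which is therefore a refuge. This proves (E1), and with Lemma~\ref{l:pair} it proves (E2). We have an escape, contrary to Theorem~\ref{t:escape}.
\end{proof}

\section{Induced disjoint paths}\label{s:alg}

\subsection{The algorithm}

The following implies Theorem~\ref{t:main}.

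\begin{theorem}\label{t:alg}
For every fixed $r$, some algorithm meets the specification below.
\begin{description}
\item[Input:] A graph $G\in\mathcal C_r$ with integer vertex weights, any number of terminal pairs, and a set $W\subseteq V(G)$.
\item[Output:] A linkage of maximum weight among those that include $W$, or NO if there is none.
\item[Running time:] Polynomial in the size of the input, with an exponent that depends only on $r$.
\end{description}
\end{theorem}

\begin{proof}
Add the terminals to $W$, and call a linkage that includes $W$ a \emph{solution}. Replace the weight $w(v_j)$ by $2^nw(v_j)+2^{j-1}$. Distinct sets now have distinct weights, and a heaviest solution is also heaviest for the old weights. Compute $\mathcal M$, and let $\mathcal D$ be the family of all components of the graphs $G\sm A$ with $A\in\mathcal M$.

\smallskip\noindent{\bf Partial solutions.}
Let $D\in\mathcal D$, and let $P\subseteq N(D)$ with $|P|\leq c$. A \emph{partial solution} for $(D,P)$ is a set $F$ with $W\cap D\subseteq F\subseteq D$ such that:
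\begin{itemize}
\item $G[F\cup P]$ is a linear forest, in which the terminals in $F$ have degree one and all other vertices of $F$ have degree two;
\item every component of $G[F\cup P]$ that avoids $P$ joins some $s_i$ to $t_i$.
\end{itemize}
A component of $G[F]$ that has neighbors in $P$ forms a path together with these neighbors. The \emph{signature} of $F$ is the set of pairs of ends of these paths. It has at most $2c$ pairs, so there are polynomially many signatures.

\smallskip\noindent{\bf Description of the algorithm.}
We keep a table, initially without entries. For each \emph{key} $(D,P,\sigma)$, it stores at most one partial solution for $(D,P)$ with signature $\sigma$. We run $|\mathcal D|+1$ rounds. In each round we try every $A\in\mathcal M$, every $P\subseteq A$ with $|P|\leq c$, and every assignment of signatures $\sigma_D$ to the components $D$ of $G\sm A$ in which at most $2c$ signatures are nonempty.

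For each such choice, let $Y$ be the union of $P$ and the entries at the keys $(D,P\cap N(D),\sigma_D)$. A missing entry is read as the empty set. If $Y$ is a solution, we record it. Then, for every pair $(D',P')$, we test whether $Y\cap D'$ is a partial solution for $(D',P')$. If so, we store it at the corresponding key, unless a heavier set is already there.

At the end we return the heaviest recorded solution, or NO if there is none. The number of rounds and the work in each round are polynomial.

\smallskip\noindent{\bf Correctness of the algorithm.}
Only solutions are recorded. So suppose that a solution exists, and let $X$ be the heaviest one. Lightness and rank refer to $X$. Let $\mathcal D_X$ be the family of components of the graphs $G\sm A$ with $A$ light. For $D\in\mathcal D_X$, the set $X\cap D$ is a partial solution for $(D,X\cap N(D))$. Call its key the \emph{true key} of $D$.

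We claim that $X\cap D$ is the heaviest partial solution with this key. Let $F$ be any partial solution with this key. The graph $G[(X\sm D)\cup F]$ arises from $G[X\sm D]$ by adding a path for each pair in the signature, and a separate $s_it_i$-path for each terminal pair in $D$ that does not occur in the signature. The same description applies to $G[X]$. So $(X\sm D)\cup F$ is a solution, and the claim follows from the choice of $X$. Thus once $X\cap D$ is stored at the true key, it stays there.

Next we prove the following by induction on $j$: if a set $S$ has rank at most $j$, then some set $Y$ formed in round $j$ satisfies $Y\cap S=X\cap S$. Let $A$ be a light set that witnesses the rank of $S$. Consider the choice of $A$, of $P=X\cap A$, and of the signatures in the true keys. At most $2c$ of these signatures are nonempty, since $G[X]$ has maximum degree at most two. So this choice is tried. Each component $D$ of $G\sm A$ that meets $S$ has rank at most $j-1$. By induction and the claim, its true key holds $X\cap D$. Hence $Y$ agrees with $X$ on $A$ and on all these components, and therefore on $S$.

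If a set has rank exactly $j+1\geq2$, then some member of $\mathcal D_X$ has rank exactly $j$. So every finite rank is at most $|\mathcal D|+1$. By Theorem~\ref{t:rank}, this applies to $S=V(G)$. Hence $X$ is formed and recorded.
\end{proof}

\subsection{Some related problems}

\begin{corollary}
For every fixed $r$, given $G\in\mathcal C_r$ with integer vertex weights and any set $W\subseteq V(G)$, one can find in polynomial time a heaviest induced path that includes $W$, or decide that none exists. The same holds for holes.
\end{corollary}

\begin{proof}
For paths, check single vertices directly, and apply Theorem~\ref{t:alg} to every possible pair of ends. For holes, try every induced path $svt$ such that $W\cap N(v)\subseteq\{s,t\}$. Delete $N[v]\sm\{s,t\}$, and apply Theorem~\ref{t:alg} to the pair $(s,t)$ and the set $W\sm\{v\}$.
\end{proof}

The reductions in~\cite[Section~4.4]{rtv} only delete vertices, so they apply to $\mathcal C_r$. Thus, for every fixed graph $H$, an induced subdivision of $H$ can be detected in polynomial time on $\mathcal C_r$, and in particular on even-hole-free graphs.

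\section{When large walls are allowed}\label{s:hard}

We use the standard translation to line graphs, as in~\cite{fiala,rtv}. Given a graph $\Gamma$ with distinct terminals, add a pendant edge at each terminal. Let $L^*(\Gamma)$ be the line graph of the result, with these edges as terminals. Systems of vertex-disjoint paths that join the terminal pairs in $\Gamma$ correspond to linkages in $L^*(\Gamma)$. Line graphs are claw-free, and hence theta-free.

\begin{proof}[Proof of Theorem~\ref{t:dich}]
Suppose that $H$ is planar. Let $H'$ arise from $H$ by subdividing each edge once and adding a pendant edge at each original vertex. Since $H'$ is planar, it is a minor of the $r$-wall for some $r$, and so of every subdivision $\Gamma$ of this wall. A model of $H'$ gives edge-disjoint trees $\Gamma_v$ in $\Gamma$, for $v\in V(H)$, each with at least one edge, such that $\Gamma_u$ and $\Gamma_v$ share a vertex exactly when $uv\in E(H)$. Their edge sets show that $H$ is an induced minor of the line graph of $\Gamma$. So the class lies in $\mathcal C_r$, and Theorem~\ref{t:main} applies.

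Suppose that $H$ is not planar. The vertex-disjoint paths problem is NP-complete for planar graphs $\Gamma$ of maximum degree three~\cite{mp}. The line graph of such a graph has a plane drawing in which the at most three edges at each vertex of $\Gamma$ lie on a common face, and the new terminals can be drawn in these faces. So $L^*(\Gamma)$ is planar and belongs to the class.
\end{proof}

Our last result contrasts with the fixed-parameter algorithm for claw-free graphs~\cite{claw}. Its proof simulates forbidden transitions, whose parameterized complexity is studied in~\cite{bellitto}.

\begin{theorem}
\textsc{Induced Disjoint Paths} on $\mathcal C_r$ is $\mathrm W[1]$-hard when parameterized by $k+r$. In particular, it is $\mathrm W[1]$-hard on theta-free graphs when parameterized by $k$.
\end{theorem}

\begin{proof}
We reduce from \textsc{Multicolored Clique}~\cite{fellows}: given a graph with vertex classes $V_1,\dots,V_h$, find a clique with a vertex in each class. We may assume that $h\geq2$ and that every two classes are joined by an edge. We first build a graph $\Gamma$ with special vertices called \emph{hubs}. At each hub, some pairs of incident edges are \emph{allowed}.

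For each $i$, take a path $P_i$ that alternates between single vertices, called \emph{joints}, and subpaths, called \emph{blocks}. Its two ends are joints and form a terminal pair. It has one block for each $v\in V_i$, with vertices $v^j$ for $j\neq i$. Add a hub $z_i$ adjacent to all joints of $P_i$, and allow the pairs of edges that lead to consecutive joints.

For $i<j$, add a terminal pair $(s_{ij},t_{ij})$ and a hub $z_{ij}$. Join $s_{ij}$ and $z_{ij}$ to all $v^j$ with $v\in V_i$. Join $t_{ij}$ and $z_{ij}$ to all $w^i$ with $w\in V_j$. Allow the pair $\{z_{ij}v^j,z_{ij}w^i\}$ exactly when $v$ and $w$ are adjacent.

We claim that a multicolored clique exists if and only if the terminal pairs can be joined by disjoint paths that cross hubs only along allowed pairs. Given a clique, use $z_i$ to bypass the block of its vertex in $V_i$, and route the other paths through the freed blocks. Conversely, each path from $s_{ij}$ to $t_{ij}$ must use a hub with two indices. By counting, it uses exactly one, which must be $z_{ij}$, and no other path uses that hub. So the path between the ends of $P_i$ stays in $P_i\cup\{z_i\}$, and it covers all of $P_i$ but at most one block. The uncovered blocks give a clique.

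Now start from $L^*(\Gamma)$. For each hub $z$, let $E_z$ be the clique of edges at $z$. Add a clique $M_z$ with one vertex for each allowed pair $\pi$ at $z$, and make this vertex adjacent to $E_z\sm\pi$. Add a terminal pair of two nonadjacent vertices, each with neighborhood $M_z$. Call the resulting graph $G$. In a linkage, the path of this new pair uses one vertex of $M_z$. The other paths then avoid $M_z$, and they meet $E_z$ only within the corresponding pair $\pi$. So $G$ has a linkage exactly when a multicolored clique exists. Here $k=h(h+1)$.

Thetas and line graphs of subdivided walls have no clique cutset, have no vertex whose neighborhood is a clique, and are not unions of two cliques. So if $G$ contains one of them, then $L^*(\Gamma)$ does. This rules out thetas. If $L^*(\Gamma)$ contains the line graph of a subdivided wall, then $\Gamma$ has that subdivided wall as a subgraph, by Whitney's theorem~\cite{whitney}. But deleting the $\mathcal O(h^2)$ hubs and terminals turns $\Gamma$ into a forest. Hence $G\in\mathcal C_r$ for some $r=\mathcal O(h^2)$.
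\end{proof}

The graphs in this reduction may contain wheels. So it leaves open whether the exponent of the algorithm of~\cite{rtv} for (theta, wheel)-free graphs must depend on $k$.

\end{document}
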